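# A short proof of the Brownian excursion limit for level-k phylogenetic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stufler proved that the depth process of a uniform level-$k$ phylogenetic network with $n$ leaves, rescaled by $n^{-1/2}$, converges to a multiple of the Brownian excursion. We give a short proof that uses no limit theorem for random trees. The depths are compared directly with a random walk, by an inequality proved in a few lines. The same inequality gives the sub-Gaussian tail bound for the height and the convergence to the continuum random tree.

## 1. Introduction

A *network* is a finite simple acyclic digraph with one root, of (in, out)-degree $(0,2)$, whose other vertices are tree vertices $(1,2)$, reticulations $(2,1)$ or leaves $(1,0)$. The leaves carry distinct labels, and networks are considered up to label-preserving isomorphism. A single labelled vertex is also a network. A network has *level $k$* if, in the underlying undirected graph:

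- every block contains at most $k$ reticulations;
- every block with at least three vertices contains at least two sources of bridges.

Fix $k\ge1$, and let $N_n$ be uniform among the level-$k$ networks with leaf set $[n]=\{1,\dots,n\}$. The *depth* $h(v)$ is the length of a shortest directed path from the root to $v$. The *depth process* of a list of vertices $x_1,\dots,x_m$ is the function on $[0,1]$ that equals $0$ at $0$, equals $h(x_i)$ at $i/m$, and is linear in between. Let $\mathbf e$ be the Brownian excursion of duration $1$.

**Theorem 1** (Stufler [16, Theorem 1.2]). *List the vertices of $N_n$ in the depth-first order of Section 3. Let $V_n$ be the depth process of this list, and $L_n$ that of its sublist of leaves. There is a constant $b_k>0$ such that*
$$b_k n^{-1/2}(V_n,L_n)\xrightarrow{d}(\mathbf e,\mathbf e)\qquad\text{in } C[0,1]^2 .$$
*The same holds, with a constant $b_k'$, if depth means undirected distance from the root.*

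**Theorem 2** (Stufler [16, Theorems 1.3 and 1.4]).

*(a) There are $C,c>0$ such that $\mathbb P(\max_{v\in N_n}h(v)>x)\le Ce^{-cx^2/n}$ for all $n\ge2$ and $x>0$. After rescaling by $n^{-1/2}$, the maximal depth and the depth of a uniform vertex or leaf converge with all moments.*

*(b) Equip $N_n$ with $b_k'n^{-1/2}$ times the undirected graph distance, and with the uniform measure on its vertices or on its leaves. This space converges in distribution to the continuum random tree coded by $\mathbf e$, in the Gromov–Hausdorff–Prokhorov sense.*

### Previous work

The simplest proof I know of is the original one [16]. It writes $N_n$ as a decorated Galton–Watson tree conditioned on its number of leaves, and then uses:

1. Kortchemski's invariance principle [9] for the height process of such trees (see also Rizzolo [15]);
2. size-biased trees, a moderate deviation estimate along the spine and an a priori height bound, to compare depths in the network with heights in the tree;
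3. a bound on the maximal degree, and a second deviation estimate for the time change.

Its proof of Theorem 2(a) also imports the height bound of Addario-Berry, Devroye and Janson [1], transferred to trees conditioned on their leaves. Bienvenu and Duchamps [4] adapt this approach to another model, and Bienvenu [3] surveys it. Recent work [11] still refers to [16] for the level-$k$ case.

### What is new

The theorems are Stufler's, and the contribution here is the proof. It dispenses with items 1 and 2, with the maximal degree bound, and with the height bound of [1]. The time change needs only a fourth moment.

The idea is as follows. The depth of the $j$th leaf is a sum of weights $\ell$ along the route to that leaf. A random walk $1+S_j$ is a sum of other weights $r$ along the same route. Choose $\gamma$ so that $\ell-\gamma r$ has mean zero. Then both weights
$$\pm(\ell-\gamma r)-\varepsilon r$$
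have negative mean. For a weight with negative mean, the largest route sum in the whole network has an exponential tail (Lemma 4). So all depths are close to $\gamma S_j$ at once. I have not found this argument in the literature.

Its ingredients are known. Comparing heights with the Łukasiewicz walk is the strategy of Marckert and Mokkadem [12], who use ladder variables and moderate deviations. Finer results on such centred route sums are in [2]. Cutting the walk at the leaves is a form of a transformation in [5, 15]. Lemma 4 is Lundberg's inequality for a branching random walk (compare [8]). Section 2 reproves the encoding of [16], using the generators of [6].

We do not treat the local limit theorems of [16].

### Classical input

Apart from textbook tools, Theorem 1 uses only three facts about random walks. Let $S_j=X_1+\dots+X_j$ have i.i.d. steps in $\{-1,0,1,\dots\}$, with mean $0$, variance $s^2\in(0,\infty)$ and $\mathbb P(X_1=0)>0$. Let $E_n$ be the event that $S$ first hits $-1$ at time $n$.

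- **(R1) Cycle lemma** [14, §6.1]. We have $\mathbb P(E_n)=\mathbb P(S_n=-1)/n$. The walk conditioned on $E_n$ is obtained from the walk conditioned on $S_n=-1$ by shifting the steps cyclically to start at the first minimum.
- **(R2) Local limit theorem** [7, §49]. We have $\mathbb P(S_n=-1)\sim(2\pi s^2n)^{-1/2}$ and $\sup_x\mathbb P(S_n=x)=O(n^{-1/2})$.
- **(R3) Conditioned Donsker theorem.** Given $E_n$, the linearly interpolated path $(S_{nu}/(s\sqrt n))_{0\le u\le1}$ converges in distribution to $\mathbf e$.

Fact (R3) follows from (R1): the walk conditioned on $S_n=-1$ converges to the Brownian bridge [10], and the bridge shifted at its unique minimum is $\mathbf e$ [17].

Below, $C$ and $c$ are positive constants that depend only on $k$ and may change from line to line.

## 2. Building the network from independent pieces

A *head* is a level-$k$ network $a$ on $[d]$, with $d=d(a)\ge2$, in which every bridge ends at a leaf. We call its leaves *exits* and its other vertices *inner*. The simplest head is the cherry, a root with two exits.

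Every level-$k$ network is, in a unique way, a tree of heads glued root to exit, up to the numbering of the exits. To see this, note that every vertex is reachable from the root. So each bridge points away from the root and, by acyclicity, is the only edge entering its endpoint. Delete the bridges. As degrees are at most $3$, each component is a single vertex or a single block. Each component other than a leaf has at least two outgoing bridges, and forms a head together with them. Conversely, gluing heads gives a level-$k$ network, because its blocks and bridges are those of the heads.

A head with $m\le k$ reticulations has $d+2m-1$ inner vertices, as one sees by equating the sums of in- and out-degrees. Hence
$$\#\{\text{inner vertices of }a\}\le(2k+1)(d(a)-1).\tag{1}$$

**Lemma 3.** *The series $H(z)=\sum_a z^{d(a)}/d(a)!$, summed over all heads, converges for $|z|<1$. Moreover $H'(t)=1$ for some $t\in(0,1)$.*

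*Proof.* Take a head other than the cherry, with $d$ exits and $m\le k$ reticulations. Its inner vertices form a block with all degrees $2$ or $3$, and with $m-1$ more edges than vertices. So this block has $2m-2$ vertices of degree $3$.

In the block, suppress the vertices with in- and out-degree $1$. Only the root, the reticulations and the vertices of degree $3$ remain. They form a directed multigraph with at most $3k$ vertices and $5k$ edges. Up to the numbering of its exits, the head is determined by this multigraph and by the number of suppressed vertices on each edge, which is at most $d$. So there are at most $C(d+1)^{5k}d!$ heads with $d$ exits, which proves convergence.

The cherry contributes $z$ to $H'(z)$, and it is not the only head. Thus $H'(z)>1$ for $z$ near $1$, while $H'(0)=0$. ∎

Define a random *piece* $A$. It equals the head $a$ with probability $t^{d(a)-1}/d(a)!$. With the remaining probability $p=1-H(t)/t$ it is a single leaf, and then $d(A)=0$. Here $p>0$ because $H(t)\le tH'(t)/2$. We have
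$$\mathbb E\,d(A)=H'(t)=1,\qquad \sigma^2:=\operatorname{Var}d(A)=tH''(t),$$
and $d(A)$ has a finite exponential moment because $t<1$.

Grow a network $N$ by starting with a copy of $A$, gluing an independent copy to each exit, and so on. This branching process is critical, so it stops almost surely. If there are $n$ leaves, label them by a uniform bijection with $[n]$.

In a tree of heads with $n$ leaves we have $\sum(d(a)-1)=n-1$. So a given such tree, with numbered exits and labelled leaves, has probability
$$\frac{p^nt^{n-1}}{n!\,\prod d(a)!}.$$
A network on $[n]$ arises from exactly $\prod d(a)!$ such trees, one for each numbering of the exits. These trees are distinct because different exits of a head lead to different sets of labels. So all level-$k$ networks on $[n]$ are equally likely, and **$N$ conditioned to have $n$ leaves is distributed as $N_n$.**

## 3. The walk

Build $N$ from an i.i.d. sequence of pieces, filling the vacant exits depth first and taking the exits of each head in increasing order. Cut the sequence after every leaf. This gives i.i.d. *runs*. A run is a possibly empty chain of heads followed by a leaf, each piece glued to exit $1$ of the one before.

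The vertices of the $j$th run are the inner vertices of its heads and its leaf $w_j$. **List the vertices $v_1,v_2,\dots$ of $N$ run by run, in any order within each run.** The order used in [16] is of this form.

Let $Y_j$ be the number of vertices of run $j$, and let $X_j\ge-1$ be the sum of $d-1$ over its pieces. By (1),
$$1\le Y_j\le(2k+1)(X_j+2).\tag{2}$$
The variable $X_j+1$ is a sum of a geometric number of i.i.d. terms with a finite exponential moment. So $X_j$ and $Y_j$ have a finite exponential moment. By Wald's identities, $X_j$ has mean $0$ and variance $s^2=\sigma^2/p$. A cherry followed by a leaf gives $X_j=0$. Thus (R1)–(R3) apply to $S_j=X_1+\dots+X_j$.

After $j$ runs there are $1+S_j$ vacant exits, so $N$ has $n$ leaves exactly when $E_n$ occurs. We realise $N_n$ as $N$ under $\mathbb P_n=\mathbb P(\,\cdot\mid E_n)$, and $o_P$ refers to $\mathbb P_n$. By (R1) and (R2),
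$$\mathbb P_n(B)\le Cn^{3/2}\,\mathbb P(B)\qquad\text{for every event }B.\tag{3}$$

Put $S^*=\max_{0\le j\le n}S_j$ and $Y^*=\max_{j\le n}Y_j$. By (R3), $S^*/\sqrt n$ is tight and, since $\mathbf e$ is continuous, $\max_{j\le n}X_j=o_P(\sqrt n)$. A path from the root to a vertex of a run passes through the top vertex of that run and then stays inside the run. Together with (2), this gives
$$|h(v)-h(w_j)|\le Y^*=o_P(\sqrt n)\qquad\text{for all $j\le n$ and all $v$ in run }j.\tag{4}$$

## 4. The inequality

A *weight* is a real function $f(a,i)$ of a head $a$ and one of its exits $i$, such that $|f(a,i)|/d(a)$ is bounded. Its *mean* is
$$\langle f\rangle=\mathbb E\sum_{i=1}^{d(A)}f(A,i).$$
For a leaf $w$, let $f[w]$ be the sum of $f(a,i)$ over the heads $a$ on the route from the root to $w$, where $i$ is the exit taken.

Two weights matter. Let $\ell(a,i)$ be the depth of exit $i$ in $a$, which is a weight by (1), and let $r(a,i)=d(a)-i$. Both have positive mean, and
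$$\ell[w_j]=h(w_j),\qquad r[w_j]=1+S_j.\tag{5}$$
The first identity holds because heads are joined at cut vertices. For the second, the exits that are vacant just after $w_j$ is placed are exactly the later exits of the heads on its route.

**Lemma 4.** *If $\langle f\rangle<0$, there is $\lambda>0$ such that, for all real $x$,*
$$\mathbb P\big(f[w]>x\text{ for some leaf }w\text{ of }N\big)\le e^{-\lambda x}.$$

*Proof.* The function $\varphi(\lambda)=\mathbb E\sum_{i\le d(A)}e^{\lambda f(A,i)}$ is finite and differentiable near $0$. It satisfies $\varphi(0)=1$ and $\varphi'(0)=\langle f\rangle<0$. Fix $\lambda>0$ with $\varphi(\lambda)\le1$.

Let $q_m(x)$ be the probability that $f[w]>x$ for some leaf whose route has fewer than $m$ heads. We show $q_m(x)\le e^{-\lambda x}$ by induction, starting from $q_0=0$. For $x<0$ the bound is trivial. For $x\ge0$, such a leaf must lie below an exit of the first piece, and each exit carries an independent copy of $N$. So
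$$q_{m+1}(x)\le\mathbb E\sum_{i=1}^{d(A)}q_m\big(x-f(A,i)\big)\le e^{-\lambda x}\varphi(\lambda)\le e^{-\lambda x}.$$
Let $m\to\infty$. ∎

## 5. Proof of Theorem 1

**Leaves.** Let $\gamma=\langle\ell\rangle/\langle r\rangle$ and fix $\varepsilon>0$. The two weights $\pm(\ell-\gamma r)-\varepsilon r$ have mean $-\varepsilon\langle r\rangle<0$. Apply Lemma 4 to both, with $x=\varepsilon\sqrt n$. By (3) and (5), with $\mathbb P_n$-probability tending to $1$,
$$|h(w_j)-\gamma(1+S_j)|\le\varepsilon(1+S_j)+\varepsilon\sqrt n\qquad\text{for all }1\le j\le n.$$
Since $S^*/\sqrt n$ is tight and $\varepsilon$ is arbitrary,
$$\max_{1\le j\le n}|h(w_j)-\gamma S_j|=o_P(\sqrt n).$$
By (R3), $b_kn^{-1/2}L_n\to\mathbf e$ in distribution, where $b_k=1/(\gamma s)$.

**All vertices.** Let $T_j=Y_1+\dots+Y_j$ and $\mu=\mathbb EY_1$, so that $N_n$ has $T_n\ge n$ vertices. Doob's inequality gives
$$\mathbb P\Big(\max_{j\le n}|T_j-\mu j|>\varepsilon n\Big)\le\frac{\mathbb E(T_n-\mu n)^4}{(\varepsilon n)^4}=O(n^{-2}).$$
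By (3), this maximum is $o_P(n)$. The vertex $v_i$ lies in run $j$ exactly when $T_{j-1}<i\le T_j$. Hence
$$\delta_n:=\frac1n+\max\Big\{\Big|\frac i{T_n}-\frac jn\Big|:\ v_i\text{ lies in run }j\Big\}=o_P(1).\tag{6}$$
By (4),
$$\|V_n-L_n\|_\infty\le Y^*+\sup_{|u-u'|\le\delta_n}|L_n(u)-L_n(u')|.$$
The right side is $o_P(\sqrt n)$, because $n^{-1/2}L_n$ is tight in $C[0,1]$. This proves the joint convergence.

**Undirected depth.** We used only (4), (5) and the fact that $\ell$ is a positive weight. All three hold, for the same reasons, when depth means undirected distance from the root. ∎

**Remarks.** The proof applies equally to the length of a longest directed, or longest self-avoiding, path from the root to $v$. Since $\langle r\rangle=\sigma^2/2$, the scaling constant is in every case
$$\frac{\sqrt{(t-H(t))\,H''(t)}}{2\langle\ell\rangle},$$
with the corresponding weight $\ell$.

## 6. Proof of Theorem 2

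### (a) The tail bound

We first bound the walk by a standard argument (compare [1]):
$$\mathbb P_n(S^*>y)\le Ce^{-cy^2/n}\qquad(0\le y\le n).\tag{7}$$
By (R1), $S^*$ is stochastically dominated by the range (maximum minus minimum) of the walk conditioned on $S_n=-1$. That range is at most the sum of the ranges over the first and the last $m=\lceil n/2\rceil$ steps. By (R2), each of these two groups of steps has density at most
$$\sup_x\mathbb P(S_{n-m}=x)/\mathbb P(S_n=-1)\le C$$
with respect to its unconditioned law. Also $\mathbb Ee^{\pm\theta X_1}\le e^{C\theta^2}$ for small $\theta\ge0$. So Doob's inequality gives
$$\mathbb P_n(S^*>y)\le C\,\mathbb P\Big(\max_{j\le n}|S_j|>y/4\Big)\le Ce^{C\theta^2n-\theta y/4}.$$
Taking $\theta$ to be a small constant multiple of $y/n$ proves (7).

Now let $f=\ell-2\gamma r$, which has negative mean, and let $M=\max_jf[w_j]$. On $E_n$ we have $X_j\le S^*$ for $j\le n$, and $S_n=-1$. By (2), (4) and (5), there is a constant $K$ such that
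$$\max_vh(v)\le M+K(1+S^*)\qquad\text{and}\qquad\max_vh(v)\le T_n\le Kn.$$
By enlarging $C$, it suffices to treat $\max(\sqrt n,4K)\le x\le Kn$. For such $x$, the event $\max_vh(v)>x$ forces $S^*>x/(4K)$ or $M>x/2$. The first case is covered by (7). For the second, Lemma 4 and (3) give
$$\mathbb P_n(M>x/2)\le Cx^3e^{-\lambda x/2}\le Ce^{-cx}\le Ce^{-cx^2/n}.$$
This proves the tail bound.

By Theorem 1, after multiplication by $b_kn^{-1/2}$ the maximal depth converges to $\max\mathbf e$. Likewise the depth of a uniform vertex or leaf converges to $\mathbf e(U)$, with $U$ independent and uniform on $[0,1]$. The tail bound makes all their powers uniformly integrable, so the moments converge. ∎

### (b) The continuum random tree

For continuous $g$ and $u\le u'$, put
$$d_g(u,u')=d_g(u',u)=g(u)+g(u')-2\min_{[u,u']}g.$$
The tree coded by $\mathbf e$ is the metric quotient of $([0,1],d_{\mathbf e})$, with the image of Lebesgue measure. We use the following standard bound [13, Proposition 6]. If a correspondence between two compact metric probability spaces carries a coupling of their measures, then their Gromov–Hausdorff–Prokhorov distance is at most half its distortion.

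Let $h$ now be the undirected depth. We claim that for $i<j$,
$$\big|\operatorname{dist}(w_i,w_j)-d_{L_n}(i/n,j/n)\big|\le4Y^*.\tag{8}$$
Consider the last head common to the routes to $w_i$ and $w_j$. Let $o$ be its root, and let $x$ and $y$ be its exits towards $w_i$ and $w_j$. Put $\Delta=h(w_i)+h(w_j)-2h(o)$.

Every path from $w_i$ to $w_j$ passes through $x$ and $y$, and both are within distance $Y^*$ of $o$. Hence
$$\Delta-2Y^*\le\operatorname{dist}(w_i,w_j)\le\Delta.$$
The leaves $w_i,\dots,w_j$ all lie below $o$, so they have depth at least $h(o)$. Since $y$ is not exit $1$, a run starts at $y$. Its leaf is among $w_i,\dots,w_j$ and has depth at most $h(o)+2Y^*$. Hence
$$\Delta-4Y^*\le d_{L_n}(i/n,j/n)\le\Delta,$$
and (8) follows.

By Skorokhod's representation theorem, we may assume that almost surely $b_k'n^{-1/2}L_n\to\mathbf e$ uniformly, $Y^*/\sqrt n\to0$ and $\delta_n\to0$. Let each vertex of run $j$ correspond to every $u\in[0,1]$ with $|u-j/n|\le\delta_n$. Such a vertex is within distance $Y^*$ of $w_j$. So by (8) and the uniform continuity of $\mathbf e$, the distortion of this correspondence between the rescaled network and the tree tends to $0$.

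Finally, let $U$ be uniform on $[0,1]$. By (6), both the uniform vertex $v_{\lceil T_nU\rceil}$ and the uniform leaf $w_{\lceil nU\rceil}$ correspond to $U$. These pairs are the required couplings. ∎
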